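\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\PP}{\mathbf P}

\begin{document}

\begin{center}
{\bf Lines on the intersection of two cubics, mirror symmetry,\\
and Dirichlet's integral}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\head{Introduction and statement of the theorem.}
Mirror symmetry (cf.\ [COGP], [M]) pairs a Calabi--Yau threefold with a family of
Calabi--Yau threefolds of opposite Euler characteristic. It predicts that the Yukawa
coupling of the family counts rational curves on the original threefold. Libgober and
Teitelbaum [LT] proposed such a family for the intersection of two cubics in $\PP^5$ and
checked the prediction for lines. They found its Picard--Fuchs equation by reduction of pole
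order, using Gr\"obner bases modulo primes and assuming the shape of the answer.

Later treatments start from the holomorphic period. It appears as a constant term in [BS],
and as a Hadamard product of elliptic periods on a birational model in [CS]. That period is
fixed by the local monodromy, so a further argument is needed to reach the other periods;
see [P] for a derivation of the equation which uses Batyrev--Borisov duality.

In this note we prove the theorem of [LT] from the period over the \emph{positive real
points}. Its moments are given by Dirichlet's integral and equal
$\Gamma(a)^6/\Gamma(3a)^2$. The recursion for this function is the Picard--Fuchs equation,
and its pole of order four at $a=0$ shows that the local monodromy produces four independent
periods from this one. A count of divisors shows that there are no more. We need no reduction
of pole order, tube cycles, irreducibility criterion, toric duality or computer.

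The ingredients have earlier sources. Positive real cycles are basic to the work on the Gamma
conjecture ([I], [AGIS]). Mellin transforms of periods and of hypergeometric functions are
studied in [T], [GM] and [BV]. The torus coordinates below are those of [BS], the passage from
the equation to the coupling follows [COGP] and [M], and the number of lines goes back to [L].
Our contribution is the short route through them.

A Calabi--Yau threefold will mean a compact K\"ahler threefold with trivial canonical bundle
and $h^{1,0}=h^{2,0}=0$; it is projective by Kodaira's theorem. For $|\lambda|>1$ define
$V_\lambda\subset\PP^5$ by the vanishing of
\begin{equation}\label{V}
Q_1=x_1^3+x_2^3+x_3^3-3\lambda x_4x_5x_6,\qquad
Q_2=x_4^3+x_5^3+x_6^3-3\lambda x_1x_2x_3 .
\end{equation}
Let $G$ be the group of matrices $\mathrm{diag}(g_1,\dots,g_6)$, modulo scalars, which
preserve both cubics:
\begin{equation}\label{G}
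g_1^3=g_2^3=g_3^3=g_4g_5g_6,\qquad g_4^3=g_5^3=g_6^3=g_1g_2g_3 .
\end{equation}
An element is specified by the ninth root of unity $g_3/g_6$ and the cube roots of unity
$g_1/g_3$ and $g_4/g_6$, so $|G|=81$. This is the group $G_{81}$ of
[LT].\footnote{In the notation of [LT], the congruence defining $G_{81}$ must be read as
$\mu\equiv\alpha+\beta\equiv\delta+\epsilon \pmod 3$ for the cubics to be preserved.}
If $\Omega$ is the Euler form on $\PP^5$, then $\Omega/Q_1Q_2$ is $G$-invariant, and so is its
residue, a nowhere vanishing $3$-form on $V_\lambda$. Calabi--Yau resolutions of $V_\lambda/G$
are therefore crepant, and are isomorphisms over its smooth locus. Let
$W_\lambda\to V_\lambda/G$ be any smooth family of such resolutions, defined for large
$|\lambda|$. (The $G$-Hilbert scheme [BKR] provides one.)

The monodromy $T$ of $H_3(W_\lambda,\C)$ about $\lambda=\infty$ is \emph{maximally unipotent}
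if $(T-I)^4=0$ and $(T-I)^3\neq0$. Put
\[
w=(3\lambda)^{-6},\qquad \Theta=w\frac{d}{dw}.
\]
Let $\omega$ be a family of nonzero holomorphic $3$-forms on $W_\lambda$, let $F_0$ be its
period over a $T$-invariant cycle, and let $F_1$ be the period for which
\begin{equation}\label{s}
s=F_1/F_0=\log w+o(1)\qquad (w\to0).
\end{equation}
This is the normalization (18) of [LT]. Set $q=e^s$. The Yukawa coupling is
\begin{equation}\label{kappa}
\kappa_{sss}=\mathrm{const}\cdot\int_{W_\lambda}\frac{\omega}{F_0}\wedge
\frac{d^3}{ds^3}\Bigl(\frac{\omega}{F_0}\Bigr),
\end{equation}
where the constant is chosen to make the value at $q=0$ equal to $\deg V_\lambda=9$. The proof
will show that these conditions determine $q$ and $\kappa_{sss}$.

\bigskip\noindent{\bf Theorem.} {\it
{\rm(a)} $\chi(V_\lambda)=-144$ and $\chi(W_\lambda)=144$.

{\rm(b)} The monodromy $T$ is maximally unipotent.

{\rm(c)} $\kappa_{sss}=9+1053\,q+O(q^2)$, and a generic intersection of two cubics in $\PP^5$
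contains exactly $1053$ lines.}

\head{A calculation of the Euler characteristic and a bound for $b_3$.}
We write $V$, $W$ for $V_\lambda$, $W_\lambda$, and call $(x_1,x_2,x_3)$ and $(x_4,x_5,x_6)$
the two triples.

First, $V$ is smooth. A relation $\xi\,dQ_1+\eta\,dQ_2=0$ at a point of $V$ means that
$\xi x_1^2=\eta\lambda x_2x_3$ and $\eta x_4^2=\xi\lambda x_5x_6$, with their cyclic
permutations in each triple. If just one of $\xi,\eta$ is zero, only one coordinate is nonzero,
contrary to \eqref{V}. If $\xi\eta\ne0$, the cubes in each triple are equal. By \eqref{V} they
are $\lambda v$ and $\lambda u$ respectively, where $u=x_1x_2x_3$ and $v=x_4x_5x_6$. Then
$u^3=\lambda^3v^3=\lambda^6u^3$, so $u=v=0$ and all coordinates vanish, which is impossible.

The coefficient of $h^3$ in $c(V)=(1+h)^6(1+3h)^{-2}$ is $-16$, so $\chi(V)=-16\cdot9=-144$.

We use two standard facts. Both hold for any projective crepant resolution $W$ of the quotient
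of a smooth projective threefold $V$ by a finite abelian group $G$ which acts faithfully and
preserves a nowhere vanishing holomorphic $3$-form.

\smallskip
(A) ([R]; [B, Theorem 1.9].) One has $\chi(W)=|G|^{-1}\sum_{g,g'\in G}\chi(V^g\cap V^{g'})$.
In other words, a stratum $S\subset V$ with stabilizers of order $m$ contributes
$m^2\chi(S)/|G|$. This is the orbifold formula also used in [LT].

(B) ([IR, Theorem 1.4 and \S2].) In the local model $\C^3/H$ at a point with stabilizer $H$,
the exceptional prime divisors correspond to the elements of $H$ of age one, and each lies
over the fixed subspace of its element. Here the age of
$\mathrm{diag}(e^{2\pi ir_1},e^{2\pi ir_2},e^{2\pi ir_3})$, with $0\le r_j<1$, is $r_1+r_2+r_3$.

\smallskip\noindent
For toric resolutions these facts amount to counting the triangles and the vertices in a
triangulated lattice triangle.

Suppose that $g\in G$ fixes $x\in V$. Scale $g$ so that $g_i=1$ whenever $x_i\neq0$.

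If neither triple of $x$ is zero, \eqref{G} says that the $g_i$ are cube roots of unity with
product $1$ in each triple. So the stabilizer is trivial unless two coordinates of one triple
vanish. By \eqref{V} this cannot occur in both triples. We obtain six disjoint curves with
stabilizer of order $3$, a typical one being
\[
x_4=x_5=0,\qquad x_1^3+x_2^3+x_3^3=0,\qquad x_6^3=3\lambda x_1x_2x_3\neq0 .
\]
This is a connected unramified triple cover of the Fermat cubic with nine points removed, so
its Euler characteristic is $-27$.

If the second triple is zero, $x$ is one of those nine points, say one with $x_1=0$. Then
$x_4,x_5,x_6$ are local coordinates on $V$, and the stabilizer is given by $g_2=g_3=1$ and
\begin{equation}\label{H}
g_4g_5g_6=1,\qquad g_4^3=g_5^3=g_6^3=g_1 .
\end{equation}
It has order $27$, since $g_4$ is any ninth root of unity and $g_5/g_4$ is any cube root of
unity. Allowing either triple to vanish gives $18$ such points, which form six orbits.

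The rest of $V$, on which $G$ acts freely, has Euler characteristic $-144+6\cdot27-18=0$.
By (A),
\[
\chi(W)=\frac{3^2\cdot6\cdot(-27)+27^2\cdot18}{81}=144,
\]
which proves (a).

The same list bounds $b_3(W)$. Six of the $26$ nontrivial elements of \eqref{H} fix a
coordinate axis. The other twenty form ten pairs $\{g,g^{-1}\}$ of ages one and two. By (B)
there are at most ten exceptional divisors over each of the six orbits and two over each of
the six curves, hence at most $72$ in all. Since $h^{2,0}(W)=0$, divisors span $H^2(W,\Q)$.
Every divisor on the finite quotient $V/G$ is $\Q$-Cartier, and $H^2(V/G,\Q)=H^2(V,\Q)^G=\Q$.
Thus $b_2(W)\le73$, and
\begin{equation}\label{b3}
b_3(W)=2+2b_2(W)-\chi(W)\le4 .
\end{equation}

\head{A method for constructing a period.}
On the torus $x_1\cdots x_6\ne0$ put
\[
t_i=\frac{x_i^3}{3\lambda x_4x_5x_6}\quad(i=1,2,3),\qquad
t_j=\frac{x_j^3}{3\lambda x_1x_2x_3}\quad(j=4,5,6),\qquad f=t_1t_2\cdots t_6 .
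\]
Apart from the factor $3\lambda$, the map $x\mapsto t$ is a homomorphism of tori with kernel
$G$. It identifies the quotient of the torus by $G$ with $\{f=w\}$. The equations \eqref{V}
become
\[
\ell_1=t_1+t_2+t_3-1=0,\qquad \ell_2=t_4+t_5+t_6-1=0 .
\]
So an open subset of $W_\lambda$ is the level set $f=w$ in the affine $4$-space
$A=\{\ell_1=\ell_2=0\}$.

We have $Q_1Q_2=9\lambda^2x_1\cdots x_6\,\ell_1\ell_2$. The translation invariant form
$\Omega/(x_1\cdots x_6)$ is a multiple, by a constant independent of $\lambda$, of
\[
d\log t_1\wedge\dots\wedge d\log t_5=\pm\,dt_1\wedge\dots\wedge dt_6/df .
\]
We may therefore take for $\omega$ the constant multiple of the residue of
$9\lambda^2\Omega/Q_1Q_2$ which is characterized on $A$ by
\begin{equation}\label{omega}
df\wedge\omega=dt_1\wedge dt_2\wedge dt_4\wedge dt_5 .
\end{equation}

Let $D\subset A$ be the set where all $t_i$ are real and positive. It is a product of two open
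triangles. On $D$ the function $\log f$ is strictly concave and tends to $-\infty$ at the
boundary. Its only critical point is the centre, where $f=3^{-6}$. Hence for $0<w<3^{-6}$,
corresponding to real $\lambda>1$, the set $\gamma_w=D\cap\{f=w\}$ is a closed $3$-manifold
which moves smoothly with $w$. Orient it by $\omega$. Then
\[
P(w)=\int_{\gamma_w}\omega>0
\]
is a smooth function, and for large $\lambda$ it is a period of $W_\lambda$. By \eqref{omega},
Fubini's theorem and Dirichlet's integral over a triangle, for every $a>0$ we have
\begin{equation}\label{M}
M(a):=\int_0^{3^{-6}}w^{a-1}P(w)\,dw=\int_Df^{a-1}\,dt_1\,dt_2\,dt_4\,dt_5
=\left(\frac{\Gamma(a)^3}{\Gamma(3a)}\right)^2 .
\end{equation}

\head{Deriving the Picard--Fuchs equation.}
From \eqref{M} and $\Gamma(a+1)=a\Gamma(a)$ we get
\begin{equation}\label{rec}
a^4M(a)=9(3a+1)^2(3a+2)^2M(a+1),\qquad M(a)\sim9a^{-4}\quad(a\to0).
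\end{equation}
Consider the operator
\begin{equation}\label{L}
L=\Theta^4-9w(3\Theta+1)^2(3\Theta+2)^2 .
\end{equation}
Extend $P$ by zero to $\R$. It is integrable by \eqref{M}, so $LP$ is a distribution with
compact support. Any compactly supported distribution $U$ satisfies
$(\Theta U)(w^{n-1})=-n\,U(w^{n-1})$ for integers $n\ge1$. Hence
\[
(LP)(w^{n-1})=n^4M(n)-9(3n+2)^2(3n+1)^2M(n+1)=0 .
\]
Polynomials are dense in $C^\infty(\R)$, so $LP=0$. In particular $P$ is an ordinary solution
on $(0,3^{-6})$.

The solutions of $L$ are given by the method of Frobenius. Put
\begin{equation}\label{frob}
\sum_{n\ge0}c_n(\rho)\,w^{n+\rho}=\sum_{k\ge0}F_k(w)\,\rho^k,\qquad
c_0=1,\quad \frac{c_{n+1}}{c_n}=\frac{9(3n+3\rho+1)^2(3n+3\rho+2)^2}{(n+\rho+1)^4}.
\end{equation}
The series converges for $0<|w|<3^{-6}$ and small $\rho$, and $L$ sends it to $\rho^4w^\rho$.
So $F_0,\dots,F_3$ are solutions, and they form a basis because $F_k=(\log w)^k/k!+o(1)$.
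A loop about $\lambda=\infty$ multiplies the series by $e^{12\pi i\rho}$. Writing $T$ also for
continuation along this loop, we get $TF_0=F_0$ and
\begin{equation}\label{jordan}
(T-I)F_k\in12\pi i\,F_{k-1}+\mathrm{span}(F_0,\dots,F_{k-2})\qquad(k=1,2,3).
\end{equation}

The coefficient of $F_3$ in $P$ is not zero. Otherwise $P=O(\log^2w)$ near $0$, which gives
$M(a)=O(a^{-3})$ as $a\to0^+$, contrary to \eqref{rec}. By \eqref{jordan}, the four periods
\[
P,\quad (T-I)P,\quad (T-I)^2P,\quad (T-I)^3P
\]
therefore form a basis of solutions of $L$. In view of \eqref{b3}, the $T$-equivariant map
$\gamma\mapsto\int_\gamma\omega$ is an isomorphism from $H_3(W_\lambda,\C)$ onto the space of
solutions. Now \eqref{jordan} proves (b). It also follows that $L\omega=0$ in cohomology, and
that the functions $F_0$, $F_1$ of \eqref{frob} are, up to a common constant, the only periods
meeting the requirements of \eqref{s}.

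\head{Expanding the Yukawa coupling.}
Let $\langle\ ,\ \rangle$ be the cup product on $H^3(W_\lambda,\C)$, which is flat and
alternating, and put $Y=\langle\omega,\Theta^3\omega\rangle$. Griffiths transversality gives
$\langle\omega,\Theta^k\omega\rangle=0$ for $k\le2$. The Wronskian of $F_0,\dots,F_3$ is
nonzero, so $\omega,\dots,\Theta^3\omega$ is a basis of $H^3$, and $Y\neq0$ by Poincar\'e
duality.

Differentiating $\langle\omega,\Theta^2\omega\rangle=0$ gives
$Y=-\langle\Theta\omega,\Theta^2\omega\rangle$. Differentiate both expressions for $Y$ and add.
Since $L=(1-729w)\Theta^4-1458w\,\Theta^3+\cdots$, the result is
\[
2\,\Theta Y=\langle\omega,\Theta^4\omega\rangle=\frac{1458w}{1-729w}\,Y .
\]
Thus $Y$ is a nonzero constant multiple of $(1-729w)^{-1}$. By transversality, only the term
containing $\Theta^3\omega$ contributes to \eqref{kappa}, and so
\begin{equation}\label{yuk}
\kappa_{sss}=\frac{9}{(1-729w)\,F_0^2\,(\Theta s)^3}.
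\end{equation}
From \eqref{frob} we have $c_1(\rho)=36+180\rho+O(\rho^2)$. Hence
\[
F_0=1+36w+O(w^2),\qquad s=\log w+180w+O(w^2),\qquad q=w+O(w^2),
\]
and \eqref{yuk} becomes
\[
\kappa_{sss}=9+9\,(729-2\cdot36-3\cdot180)\,q+O(q^2)=9+1053\,q+O(q^2).
\]

\head{Counting the lines.}
Let $E$ be the dual of the tautological subbundle on the $8$-dimensional Grassmannian of lines
in $\PP^5$. A pair of cubics defines a section of the rank $8$ bundle
$(\mathrm{Sym}^3E)^{\oplus2}$, whose zeros are the lines lying on both. These sections generate
the bundle, so a generic one vanishes transversally, at $c_4(\mathrm{Sym}^3E)^2$ points. In
terms of the Chern roots $y_1,y_2$ of $E$,
\[
c_4(\mathrm{Sym}^3E)=3y_1(2y_1+y_2)(y_1+2y_2)\,3y_2=18\,\sigma_{3,1}+27\,\sigma_{2,2},
\]
where $\sigma_{3,1}=y_1y_2(y_1^2+y_1y_2+y_2^2)$ and $\sigma_{2,2}=y_1^2y_2^2$ are Schubert
classes. Each has square $1$, and their product is $0$. The number of lines is therefore
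$18^2+27^2=1053$. This proves (c) and completes the proof of the theorem.\hfill$\square$

\head{Extensions.}
For the other Calabi--Yau complete intersections in projective space, of degrees
$d_1,\dots,d_r\ge2$ with $\sum(d_i-1)=4$, hypergeometric equations with parameters $k/d_i$ were
proposed in [LT] by analogy; see also [BS]. They come from the same integral. Take for $D$ the
product of the standard simplices with $d_1,\dots,d_r$ vertices, and for $f$ the product of all
barycentric coordinates. Then $M(a)=\prod_i\Gamma(a)^{d_i}/\Gamma(d_ia)$, which again has a pole
of order four at $0$. The argument following \eqref{rec} shows that $P$ and its continuations
about $w=0$ span the solutions of
\[
\Theta^4-w\prod_{i=1}^r\Bigl(d_i\prod_{k=1}^{d_i-1}(d_i\Theta+k)\Bigr).
\]
To conclude that these are all the periods of a compact mirror one would need the analogue of
\eqref{b3}, which we have proved only for two cubics.

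\bigskip
\centerline{\bf References}
\medskip
{\parindent=0pt \parskip=3pt

[AGIS] M.~Abouzaid, S.~Ganatra, H.~Iritani, N.~Sheridan, The Gamma and Strominger--Yau--Zaslow
conjectures: a tropical approach to periods, Geom. Topol. 24 (2020); arXiv:1809.02177.

[B] V.~Batyrev, Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs,
J.~Eur. Math. Soc. 1 (1999), 5--33; arXiv:math/9803071.

[BKR] T.~Bridgeland, A.~King, M.~Reid, The McKay correspondence as an equivalence of derived
categories, J.~Amer. Math. Soc. 14 (2001), 535--554.

[BS] V.~Batyrev, D.~van Straten, Generalized hypergeometric functions and rational curves on
Calabi--Yau complete intersections in toric varieties, Comm. Math. Phys. 168 (1995), 493--533.

[BV] S.~Bloch, M.~Vlasenko, Gamma functions, monodromy and Frobenius constants, Commun. Number
Theory Phys. 15 (2021), 91--147.

[COGP] P.~Candelas, X.~de la Ossa, P.~Green, L.~Parkes, A pair of Calabi--Yau manifolds as an
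exactly soluble superconformal theory, Nuclear Phys. B359 (1991), 21--74.

[CS] Y.~Chen, E.~Scheidegger, Rank-two attractors and modularity for a mirror bicubic,
arXiv:2611.30234.

[GM] V.~Golyshev, A.~Mellit, Gamma structures and Gauss's contiguity, arXiv:0902.2003.

[I] H.~Iritani, Quantum cohomology and periods, Ann. Inst. Fourier 61 (2011), 2909--2958.

[IR] Y.~Ito, M.~Reid, The McKay correspondence for finite subgroups of $\mathrm{SL}(3,\C)$, in
Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996; arXiv:alg-geom/9411010.

[L] A.~Libgober, Numerical characteristics of systems of straight lines on complete
intersections, Math. Notes 13 (1973), 51--56.

[LT] A.~Libgober, J.~Teitelbaum, Lines on Calabi--Yau complete intersections, mirror symmetry,
and Picard--Fuchs equations, Internat. Math. Res. Notices (1993), 29--39;
arXiv:alg-geom/9301001.

[M] D.~Morrison, Picard--Fuchs equations and mirror maps for hypersurfaces, in Essays on mirror
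manifolds, International Press, 1992, 241--264.

[P] M.~Pochekai, Geometry of the mirror models dual to the complete intersection of two cubics,
arXiv:2311.15103.

[R] S.-S.~Roan, On the generalization of Kummer surfaces, J.~Differential Geom. 30 (1989),
523--537.

[T] S.~Tanab\'e, Transposition mirror symmetry construction and period integrals,
arXiv:math/0506354.

}
\end{document}
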